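\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\pib}{\overline{\pi}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}

\title[Lifting local $0$-cycles]{Lifting local $0$-cycles on a product of elliptic curves:\\ a short proof}
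\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gazaki proved weak approximation results at a fixed prime $p$ for $0$-cycles on a product of two elliptic curves. The main one lifts local cycles on the self-product of a curve with complex multiplication, by means of a rational point and a torsion point. We give short proofs that use neither Somekawa $K$-groups nor higher ramification theory, and that assume no earlier result on the structure of local Chow groups. The lifting theorem comes down to the congruence $(1+ap)^{p-1}\equiv 1-ap \pmod{p^2}$. We also correct the order of the group that is lifted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically connected variety over a number field $F$. By global reciprocity, a family of local $0$-cycles on $X$ can come from a global one only if it is orthogonal to the Brauer group $\Br(X)$. After completion, this condition is expected to be sufficient.

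\begin{conj}[\cite{CTS,KS}, in the form given in \cite{Wit}]
The Brauer--Manin pairing gives an exact sequence
\[\varprojlim_n\CH_0(X)/n\to\varprojlim_n\CH_{0,\mathbf A}(X)/n\to\Hom(\Br(X),\Q/\Z).\]
\end{conj}

Here $\CH_{0,\mathbf A}(X)$ is the product of the groups $\CH_0(X_{F_v})$ over the finite places, together with $2$-torsion factors at the real places that play no role below. The conjecture holds for curves whose Jacobian has finite Tate--Shafarevich group \cite{CT}. Most other evidence concerns rationally connected varieties and fibrations \cite{Lia,HW}.

Gazaki \cite{Gaz} studied a product $X=E_1\times E_2$ of elliptic curves one prime at a time. Let $F^2(X)\subset\CH_0(X)$ be the Albanese kernel. For an odd prime $p$, the $p$-adic completion of its adelic version is
\[\Ap(X)=\prod_{v\nmid\infty}\varprojlim_r F^2(X_{F_v})/p^r,\]
and the problem is to prove the exactness of
\begin{equation}\label{complex}
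\varprojlim_r F^2(X)/p^r\to\Ap(X)\to\Hom(\Br(X)\{p\},\Q/\Z).
\end{equation}
(In \cite{Gaz} the last term is replaced by a subgroup containing the image, which does not affect exactness.) We give short proofs of the three theorems in the introduction of \cite{Gaz}. The main one is Theorem \ref{lift}. The first says that the middle term is usually zero.

\begin{thm}[{\cite[Theorem 1.5]{Gaz}}]\label{vanish}
Let $X=E_1\times E_2$ over a number field $F$. Then $\Ap(X)=0$, and so \eqref{complex} is exact, for infinitely many primes $p$. If one of the curves has no potential complex multiplication, this holds for all $p$ outside a set of density zero.
\end{thm}

Now let $E$ be an elliptic curve with complex multiplication by the ring of integers of an imaginary quadratic field $K$, defined over $\Q$ or over $K$, and let $X=E\times E$. Let $p\geq5$ be a prime of good reduction that splits in $K$, say $p=\pi\pib$, and let $\overline E$ be the reduction at $\pi$. Over ramified extensions there are local cycles that the Brauer group does not detect.

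\begin{thm}[{cf.\ \cite[Theorem 1.6]{Gaz}}]\label{adelic}
Let $F_0/K$ be a Galois extension of degree $n<p-1$ with a single place $w$ above $\pi$. Suppose that $w$ is unramified and that $p$ divides $|\overline E(\F_w)|$. For each $d\in\{1,2\}$ there is a cyclic extension $L/F_0$ of degree $p-1$, totally ramified at $w$, such that
\begin{enumerate}
\item $\Ap(X_L)=\prod_{v|p}\varprojlim_r F^2(X_{L_v})/p^r=\prod_{v|p}F^2(X_{L_v})/p\simeq(\Z/p)^d$;
\item $\Br(X_L)/\Br_1(X_L)$ has no $p$-torsion, and $\Ap(X_L)$ is orthogonal to $\Br(X_L)$.
\end{enumerate}
For $d=1$ one can take $L=F_0(E[\pi])$.
\end{thm}

\subsection*{Global approximation}
The conjecture predicts that these cycles are global. Suppose that $|\overline E(\F_p)|=p$, so that we may take $F_0=K$. Over $K_\pi=\Q_p$ we then have $E(\Q_p)=\widehat E(p\Z_p)\oplus E[\pib]$, where $\widehat E$ is the formal group (see \S\ref{CM}). Write $\widehat P\in\widehat E(p\Z_p)/p$ for the class of the first component of a point $P$.

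\begin{thm}[{cf.\ \cite[Theorem 1.7]{Gaz}}]\label{lift}
Suppose that $|\overline E(\F_p)|=p$. Let $L=K(E[\pi])$, let $A\in E[\pi]$ be nonzero, and let $P\in E(K)$. The $p$-torsion cycle
\[[A,P]-[A,O]-[O,P]+[O,O]\in F^2(X_L)\]
generates $\Ap(X_L)$ if and only if $\widehat P\neq0$. In particular, if some $P$ has $\widehat P\ne0$, then
\[F^2(X_L)/p\to\prod_{v|p}F^2(X_{L_v})/p\]
is surjective and \eqref{complex} is exact for $X_L$.
\end{thm}

Gazaki's theorem is the last assertion, for $E$ and $P$ defined over $\Q$. The choice of the cycle is hers.

\begin{rem}\label{correction}
Theorem 1.6 of \cite{Gaz} is the case $d=2$ of Theorem \ref{adelic}. Theorems 4.2 and 4.7 of \cite{Gaz} assert moreover that $F_0(E[\pi])$ has $d=2$, and this is incorrect. The argument there treats the places above $\pi$ and $\pib$ as conjugate, whereas $K(E[\pi])$ is unramified above $\pib$. We therefore use another field for $d=2$. The surjectivity over $K(E[\pi])$ is unaffected. The value $d=1$ is consistent with the work of Wills \cite{Wil}, who obtains dimension $2$ over certain quadratic extensions of $K(E[\pi])$. In Remark \ref{two} we lift $(\Z/p)^2$ over a field of degree $p-1$.
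\end{rem}

\begin{rem}
The proof in \cite{Gaz} identifies $F^2$ with a Somekawa $K$-group and takes its local structure from \cite{RS,Hir,GL,GH}. It then locates $A$ and $P$ in the unit filtration using \cite{Kaw}, and computes a ramification break. The extension in \cite{Wil} builds on the same local theory.

Here we prove the local statement that we need, Proposition \ref{key}. In substance it is due to Raskind--Spiess \cite{RS}, Murre--Ramakrishnan \cite{MR} and Hiranouchi \cite{Hir}. We keep their outline, which goes back to Tate's treatment of $K_2$ \cite{Tat}: kill symbols by norms, bound the group of symbols over one field, and then control the norms from larger fields. The savings are in three places. Working modulo isogenies of degree $p$ leaves a single $\F_p$-valued pairing, to which Tate's linear algebra applies. A dimension count controls the norms, where \cite{Hir} compares ramification breaks. Finally, the Kummer character of $A$ is cyclotomic on inertia, so every symbol $\{A,Q\}$ is given by a norm to $\Q_p$, as in the Artin--Hasse formula. This one formula yields both the passage from $p$ to $p^r$ and the lifting.
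\end{rem}

The proof of Theorem \ref{lift} uses neither \S\ref{secvanish} nor the case $d=2$ of Theorem \ref{adelic}.

\subsection{Notation}
\begin{itemize}
\item For an abelian group $M$, we write $M/n=M/nM$, and $M[n]$ and $M\{p\}$ for the $n$-torsion and the $p$-primary torsion.
\item $G_k$ is the absolute Galois group of a field $k$, and $\kappa$ is the $p$-adic cyclotomic character.
\item A local field is a finite extension $k$ of some $\Q_\ell$. Its ring of integers, maximal ideal and residue field are $\OO_k$, $\m_k$ and $\F_k$.
\item $N$ denotes the norm along a field extension, for elements, points or cycles.
\item $\Br_1(X)$ is the kernel of $\Br(X)\to\Br(X_{\overline F})$. The prime $p$ is always at least $5$.
\end{itemize}

\section{Background}

\subsection{Local fields}
Let $k$ be a local field. We use three classical facts.

\smallskip
\noindent(F1) \emph{Local reciprocity} \cite{SerLCFT}. For $\chi\in\Hom(G_k,\Z/p)$ and $u\in k^\times$, the invariant of $\chi\cup u\in\Br(k)[p]$ is $(\chi,u)_k:=\chi(\rec_k u)$. It vanishes exactly when $u$ is a norm from the field cut out by $\chi$, and it vanishes on all units exactly when $\chi$ is unramified. For $k'/k$ finite and $u\in k'^\times$ we have $(\chi,u)_{k'}=(\chi,Nu)_k$. If $k\supset\Q_p$ and $u$ is a unit, then $\rec_k u$ lies in the inertia group and $\kappa(\rec_k u)=N_{k/\Q_p}(u)^{-1}$.

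\smallskip
\noindent(F2) \emph{Lang's theorem} (see \cite[\S4]{Maz}). If an elliptic curve $E/k$ has a smooth proper model $\mathcal E$, then $H^1(\OO_k,\mathcal E)=0$, and $N\colon E(k')\to E(k)$ is onto for $k'/k$ finite unramified.

\smallskip
\noindent(F3) \emph{Semistable reduction}. An elliptic curve over $k$ acquires good or split multiplicative reduction over an extension of degree $2^a3^b$. If it has complex multiplication, the reduction is good.

\smallskip
An isogeny between curves with good reduction extends to their smooth models. We call it \emph{\'etale} if the extension is, that is, if its reduction is separable.

\subsection{Complex multiplication}\label{CM}
Let $E$, $K$ and $p$ be as in the introduction. The field $K$ has class number one because $j(E)\in K$, so we can indeed write $p=\pi\pib$. We let $\alpha\in\OO_K$ act on the tangent space of $E$ by $\alpha$. The two summands of $E[p^r]=E[\pi^r]\oplus E[\pib^r]$ are cyclic of order $p^r$, and the Weil pairing gives
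\[E[\pi^r]\otimes E[\pib^r]\simeq\mu_{p^r}.\]
Over $K_\pi=\Q_p$ the isogeny $\pib$ is \'etale and $\pi$ is not. Hence $\overline E$ is ordinary, reduction identifies $E[\pib]$ with $\overline E[p]$, and
\begin{equation}\label{inertia}
\text{inertia at $\pi$ acts trivially on $E[\pib^r]$, and by $\kappa$ on $E[\pi^r]$.}
\end{equation}
At $\pib$ the roles are exchanged. If $|\overline E(\F_p)|=p$, then $E[\pib]$ splits the reduction map on $E(K_\pi)$, which gives the decomposition used to define $\widehat P$.

Let $\eta\colon G_K\to\F_p^\times$ be the character of $\Hom(E[\pib],E[\pi])$. By \eqref{inertia}, it has order $p-1$ on the inertia groups at both $\pi$ and $\pib$. By the Weil pairing, it is trivial on $G_k$ if and only if $E[\pi]^{\otimes2}\simeq\mu_p$ over $k$.

\subsection{$0$-cycles and symbols}
Let $X=E_1\times E_2$ over a field $k$ of characteristic zero. For $k'/k$ finite, $P\in E_1(k')$ and $Q\in E_2(k')$, put
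\[\{P,Q\}_{k'/k}=N\big(([P]-[O])\times([Q]-[O])\big)\in\CH_0(X).\]
We drop the subscript when $k'=k$. The map $P\mapsto[P]-[O]$ is additive and commutes with norms. So symbols are bilinear, and the projection formula gives
\[\{P,Q\}_{k'/k}=\{P,NQ\}\qquad\text{for }P\in E_1(k),\]
and likewise with the factors exchanged.

The symbols generate $F^2(X)=\ker\pr_{1*}\cap\ker\pr_{2*}$. Indeed, the endomorphism
\[z\mapsto z-\pr_{1*}z\times[O]-[O]\times\pr_{2*}z+\deg(z)[O,O]\]
of $\CH_0(X)$ is the identity on $F^2(X)$ and sends each closed point to a symbol.

If $p\nmid[k':k]$, the usual restriction and norm identities show that $N\colon F^2(X_{k'})/p\to F^2(X)/p$ is onto. If $k'/k$ is also Galois, they identify $F^2(X)/p$ with the invariants of $F^2(X_{k'})/p$.

\subsection{The Brauer group}
The following lemma combines \cite[\S3]{SZ} and \cite[\S2.3]{Gaz}. We include the proof.

\begin{lem}\label{brauer}
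Let $X=E\times E$ as in \S\ref{CM}, and let $L/K$ be a finite extension with $\eta|_{G_L}\neq1$. Then $\Br(X_L)/\Br_1(X_L)$ has no $p$-torsion, and $\Ap(X_L)$ is orthogonal to $\Br(X_L)$.
\end{lem}

\begin{proof}
As $G_L$-modules, $\Pic(X_{\overline L})=\Pic(E_{\overline L})^2\oplus\OO_K$ and $H^2(X_{\overline L},\mu_p)=(\Z/p)^2\oplus\End(E[p])$. The Kummer sequence gives
\[\Br(X_{\overline L})[p]=\End(E[p])/(\OO_K/p)=\F_p(\eta)\oplus\F_p(\eta^{-1}).\]
This has no nonzero invariants, which proves the first assertion.

Next, Hochschild--Serre gives $\Br_1(X_L)/\Br(L)=H^1(L,\Pic(X_{\overline L}))$, and $H^1(L,\OO_K)=0$ because the action is trivial. So $\Br_1(X_L)$ is generated by pullbacks from the two factors. These pair trivially with $F^2(X_{L_v})$, which both projections kill.
\end{proof}

\section{Local Results}

\subsection{The Albanese kernel modulo isogenies}
Let $k$ be a local field, and let $\varphi_i\colon E_i'\to E_i$ ($i=1,2$) be isogenies of elliptic curves with good reduction, with kernels $\Phi_i$. Put $X=E_1\times E_2$. Define $C_k=C_k(\varphi_1,\varphi_2)$ as the quotient of $F^2(X)$ by the images of $F^2(E_1'\times E_2)$ and $F^2(E_1\times E_2')$. In other words, we kill $\{P,Q\}_{k'/k}$ whenever $P\in\varphi_1E_1'(k')$ or $Q\in\varphi_2E_2'(k')$. For example, $C_k(p,p)=F^2(X)/p$. In general $C_k$ is killed by $\deg\varphi_i$.

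We begin with a standard norm argument (cf.\ \cite[\S3]{RS}, \cite[\S4]{GH}).

\begin{lem}\label{etale}
If $\varphi_1$ is \'etale, then $F^2(E_1'\times E_2)\to F^2(X)$ is onto, and so $C_k=0$. The same holds for $\varphi_2$. In particular, if $k$ has residue characteristic different from $p$, then $F^2(E_1\times E_2)$ is $p$-divisible for any two curves with potentially good reduction.
\end{lem}

\begin{proof}
Consider $\{P,Q\}_{k'/k}$. As $\varphi_1$ is \'etale, $P=\varphi_1P'$ over an unramified extension $k''/k'$. By (F2), $Q=NQ'$ with $Q'\in E_2(k'')$. Thus $\{P,Q\}_{k'/k}=\{\varphi_1P',Q'\}_{k''/k}$. For the last assertion, reduce to good reduction by (F3) and take $\varphi_1=p$.
\end{proof}

For the rest of this subsection assume that $k\supset\Q_p$, that $E_2$ is ordinary, and that $\varphi_1,\varphi_2$ have degree $p$ and are not \'etale. The dual of $\varphi_2$ is then \'etale, so the kernel of $\varphi_2$ over $\OO_k$ is Cartier dual to an \'etale group scheme. In particular inertia acts on $\Phi_2$ by $\kappa$. If $\Phi_2=\mu_p$ as Galois modules, this kernel is the group scheme $\mu_p$. In that case (F2) shows that the Kummer map is an isomorphism
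\begin{equation}\label{units}
E_2(k)/\varphi_2E_2'(k)\xrightarrow{\ \sim\ }H^1_{\mathrm{fppf}}(\OO_k,\mu_p)=\OO_k^\times/p,\qquad Q\mapsto u_Q.
\end{equation}
Viewed in $H^1(k,\mu_p)$ it is a connecting map of Galois cohomology, so it commutes with restrictions and norms. When $\Phi_1=\Z/p$, we write $\chi_P\in\Hom(G_k,\Z/p)$ for the Kummer class of $P\in E_1(k)$.

\begin{prop}\label{key}
The group $C_k$ is isomorphic to $\Z/p$ if $\Phi_1\otimes\Phi_2\simeq\mu_p$ over $k$, and is zero otherwise. If $\Phi_1=\Z/p$ and $\Phi_2=\mu_p$, the isomorphism sends $\{P,Q\}$ to $(\chi_P,u_Q)_k$.
\end{prop}

\begin{proof}
Suppose first that $\Phi_1=\Z/p$ and $\Phi_2=\mu_p$. This remains true over every finite extension of $k$.

The characters $\chi_P$ form a space of dimension at least $p-1$. Indeed, the reduction of $\varphi_1$ is injective on points, so $\widehat E_1(\m_k)/\varphi_1\widehat E_1'(\m_k)$ embeds in $E_1(k)/\varphi_1E_1'(k)$. On formal groups, Weierstrass preparation writes $\varphi_1(t)$ as a unit times $\prod(t-t_i)$, where $t_1,\dots,t_p\in\m_k$ are the points of $\Phi_1$. So its image lies in $\widehat E_1(\m_k^p)$, which has index at least $p^{p-1}$.

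\smallskip
\textbf{Claim 1:} There is a unique $c_k\in C_k$ such that $\{P,Q\}=(\chi_P,u_Q)_k\,c_k$ for all $P\in E_1(k)$ and $Q\in E_2(k)$.

Suppose that $(\chi_P,u_Q)_k=0$, and let $k'$ be the field cut out by $\chi_P$. Then $u_Q$ is the norm of a unit of $k'$. By \eqref{units}, $Q\equiv NQ'$ modulo $\varphi_2E_2'(k)$ for some $Q'\in E_2(k')$. Since $P\in\varphi_1E_1'(k')$, we get $\{P,Q\}=\{P,Q'\}_{k'/k}=0$ in $C_k$.

Now consider the pairs with $(\chi_P,u_Q)_k\ne0$. They exist because some $\chi_P$ is ramified. A linear map that vanishes on the kernel of a linear form factors through it, so the ratio $\rho(P,Q)=\{P,Q\}/(\chi_P,u_Q)_k$ does not change when only one of $P,Q$ varies. Given two such pairs $(P,Q)$ and $(P',Q')$, some $R$ among $Q$, $Q'$, $Q+Q'$ pairs nontrivially with both $P$ and $P'$. Then $\rho(P,Q)=\rho(P,R)=\rho(P',R)=\rho(P',Q')$, and we take $c_k$ to be this common value.

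\smallskip
\textbf{Claim 2:} $Nc_{k'}=c_k$ for every finite extension $k'/k$. Hence $c_k$ generates $C_k$.

By transitivity we may assume that $k'/k$ has no intermediate field. The kernel of restriction $\Hom(G_k,\Z/p)\to\Hom(G_{k'},\Z/p)$ then has dimension at most $1$, and the unramified characters of $G_{k'}$ form a line. So the characters that become unramified over $k'$ form a space of dimension at most $2<p-1$. Choose $P\in E_1(k)$ such that $\chi_P$ stays ramified over $k'$. By (F1) and \eqref{units}, there is $Q\in E_2(k')$ with $(\chi_P,u_Q)_{k'}=1$. Then
\[Nc_{k'}=\{P,Q\}_{k'/k}=\{P,NQ\}=(\chi_P,Nu_Q)_k\,c_k=c_k.\]

\textbf{Claim 3:} $c_k\neq0$.

As in \cite[\S3]{SZ}, regard $\varphi_i$ as a torsor, with class $\tau_i\in H^1(E_i,\Phi_i)$. The product $\pr_1^*\tau_1\cup\pr_2^*\tau_2\in H^2(X,\mu_p)$ defines a Brauer class whose value at $(P,Q)$ is $\chi_P\cup u_Q$. Pairing with it is a homomorphism $F^2(X)\to\Z/p$ that sends $\{P,Q\}_{k'/k}$ to $(\chi_P,u_Q)_{k'}$. It factors through $C_k$ and sends $c_k$ to $1$.

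\smallskip
In general, let $k'=k(\Phi_1,\Phi_2,\mu_p)$, a Galois extension of degree prime to $p$. We have shown that the cup product of Kummer classes gives an isomorphism
\[C_{k'}\simeq H^2(k',\Phi_1\otimes\Phi_2)=\Br(k')[p]\otimes\Hom(\mu_p,\Phi_1\otimes\Phi_2).\]
It involves no choices, so it is $\Gal(k'/k)$-equivariant. The action on $\Br(k')[p]=\Z/p$ is trivial. Restriction and norm identify $C_k$ with the invariants of $C_{k'}$, and the result follows.
\end{proof}

\subsection{The case of complex multiplication}
Let $X=E\times E$ as in \S\ref{CM}.

\begin{cor}\label{local}
Let $k$ be a finite extension of $K_\pi$.
\begin{enumerate}
\item $F^2(X_k)/p\simeq\Z/p$ if $\eta|_{G_k}=1$, and $F^2(X_k)/p=0$ otherwise. The second case holds whenever $k/\Q_p$ has ramification index less than $p-1$.
\item Suppose that $E[p]\subset E(k)$, and let $0\ne A\in E[\pi]$. Define $u_Q$ by \eqref{units} with $\varphi_2=\pi$. Then $\{A,Q\}$ generates $F^2(X_k)/p$ if and only if $N_{k/\Q_p}(u_Q)\not\equiv1\pmod{p^2}$.
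\item If $p\nmid[k:\Q_p]$, then $F^2(X_k)/p^r=F^2(X_k)/p$ for all $r\ge1$.
\end{enumerate}
The same holds with $\pib$ in place of $\pi$.
\end{cor}

\begin{proof}
(1) By Lemma \ref{etale}, $\pib\times1$ and $1\times\pib$ act surjectively on $F^2(X_k)$. Since $p=\pi\pib$, both $\pi\times1$ and $1\times\pi$ have image $pF^2(X_k)$. Thus $F^2(X_k)/p=C_k(\pi,\pi)$, and Proposition \ref{key} applies. The last assertion holds because $\eta$ has order $p-1$ on inertia.

(2) Choose $B\in E[\pi^2]$ with $\pi B=A$. It has order $p^2$. Represent $u_Q$ by a unit and put $\sigma=\rec_k(u_Q)$. By \eqref{inertia} and (F1),
\[(\chi_A,u_Q)_k=\sigma B-B=\big(N_{k/\Q_p}(u_Q)^{-1}-1\big)B.\]

(3) The field $k'=k(E[p])$ also has degree prime to $p$ over $\Q_p$. Apply (2) over $k'$ with $u_Q=1+p$ and take the norm to $k$. This shows that $F^2(X_k)/p$ is generated by a cycle $\{A,Q\}_{k'/k}$, which is killed by $p$. Hence $pF^2(X_k)=p^2F^2(X_k)$.
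\end{proof}

\subsection{Proof of Theorem \ref{vanish}}\label{secvanish}
This subsection is not used in Section \ref{global}. The first part of the next lemma is due to Gazaki and Hiranouchi \cite{GH}, and \cite{Gaz} deduces the second from \cite{RS,GL}.

\begin{lem}\label{div}
Let $X=E_1\times E_2$ over a local field $k$.
\begin{enumerate}
\item If $k/\Q_p$ is unramified, $X$ has good reduction and $E_2$ is ordinary, then $F^2(X)/p=0$.
\item Whatever the reduction, $F^2(X)/p=0$ for all but finitely many $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An ordinary curve has a stable line in its $p$-torsion. If $E_1$ is ordinary, put $k'=k$. Otherwise choose one of the $p+1$ lines in $E_1[p]$ whose field of definition $k'$ has degree prime to $p$. Over $k'$, multiplication by $p$ on each curve is a product of two isogenies of degree $p$. By definition, $C(\psi\psi',\varphi)$ is an extension of $C(\psi,\varphi)$ by a quotient of $C(\psi',\varphi)$, and similarly in the second variable. So it suffices to show that $C_{k'}(\varphi_1,\varphi_2)=0$ when $\varphi_i$ is one of the two factors for $E_i$.

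By Lemma \ref{etale} we may assume that neither is \'etale. Inertia acts on $\Phi_2$ by $\kappa$, so by Proposition \ref{key} it is enough that the inertia group of $k'$ act nontrivially on $\Phi_1$. If $E_1$ is ordinary, it acts by $\kappa$, which is nontrivial modulo $p$. If $E_1$ is supersingular, the inertia group of $k$ maps onto a nonsplit Cartan subgroup of $\mathrm{GL}(E_1[p])$ \cite[Proposition 12]{Ser72}. So it has an element acting as $-1$. This element fixes $k'$ and acts as $-1$ on $\Phi_1$.

(2) By (F3) and Lemma \ref{etale} we may assume that $E_2$ is a Tate curve, and that $E_1$ has good reduction or is a Tate curve. We represent points of Tate curves by elements of the multiplicative group. Let $\mathcal G/\OO_k$ be the smooth model of $E_1$ in the first case and $\mathbb G_m$ in the second. Take $p$ prime to $|\F_k|\cdot|\mathcal G(\F_k)|$, so that $\mathcal G(\OO_k)$ is $p$-divisible, and compute modulo $p$.

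Let $P\in\mathcal G(\OO_{k'})$ and $b\in k'^\times$. The point $P$ becomes divisible by $p$ over an unramified extension, from which all units are norms. So $\{P,b\}_{k'/k}$ depends only on the valuation of $b$. It also depends only on the reduction of $P$, so we may take $P$ to be defined over the maximal unramified subextension $k_0$ of $k'/k$. Choose $b_0\in k^\times$ with the same valuation as $N_{k'/k_0}b$. Then
\[\{P,b\}_{k'/k}=\{P,b_0\}_{k_0/k}=\{NP,b_0\}=0.\]
This settles the first case. In the second, by symmetry, only $\{\varpi,\varpi\}_{k'/k}$ remains, where $\varpi$ is a uniformizer of $k'$. It vanishes because $\varpi$ is a norm from $k'(\varpi^{1/p})$, where it is a $p$-th power.
\end{proof}

The supersingular places of a curve without complex multiplication have density zero, by a theorem of Serre. That count ignores places of residue degree greater than one, so we need the following variant, which we prove by Serre's method.

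\begin{lem}\label{density}
Let $E/F$ have no potential complex multiplication. The primes $p$ such that $E$ is supersingular at some place above $p$ have density zero.
\end{lem}

\begin{proof}
We may assume that $F/\Q$ is Galois. Put $m=12[F:\Q]$, fix a prime $\ell$, and let $W=\mathfrak{sl}(V_\ell E)$. Let $G$ be the $\ell$-adic Lie group through which $G_\Q$ acts on the representation induced from $W$, and let $Z=\{g\in G: g^m|_W=1\}$. The twelfth power of the Frobenius endomorphism of a supersingular curve is an integer. Hence almost every prime in question has a Frobenius element in $Z$. The set $Z$ is closed and has finitely many conjugates, so by Chebotarev it suffices to show that it has measure zero.

By the open image theorem \cite{Ser72}, the Lie algebra of $G$ is a subdirect product of copies of $\mathfrak{sl}_2$. It is therefore a sum of ideals isomorphic to $\mathfrak{sl}_2$, exactly one of which, $\mathfrak s$, acts nontrivially on $W$. Let $g\in Z$, and let $s\geq1$ be minimal with $\Ad(g)^s\mathfrak s=\mathfrak s$. Every automorphism of $\mathfrak{sl}_2$ fixes a nonzero vector, so $\Ad(g)^s$ fixes some $0\neq x\in\mathfrak s$. The derivative of $(\exp(tx)g)^m|_W$ at $t=0$ is $\sum_{0\le i<m}(\Ad(g)^ix)|_W$, a positive multiple of $x|_W\neq0$. Thus $Z$ is locally contained in a smooth hypersurface.
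\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
If one of the curves has no potential complex multiplication, call it $E_2$. Consider the primes $p$ such that $E_2$ has good ordinary reduction at every place above $p$. If $E_2$ has no potential complex multiplication, they have density one by Lemma \ref{density}. Otherwise, by Deuring's criterion, they include almost all primes that split in its CM field. For all but finitely many of these $p$, every $F^2(X_{F_v})$ is $p$-divisible. This follows from Lemma \ref{div}(1) at the places above $p$, from Lemma \ref{div}(2) at the finitely many bad places, and from Lemma \ref{etale} elsewhere.
\end{proof}

\section{Self-products of CM elliptic curves}\label{global}

We return to $X=E\times E$ and the notation of \S\ref{CM}.

\subsection{Local cycles orthogonal to the Brauer group}

\begin{proof}[Proof of Theorem \ref{adelic}]
Let $L/F_0$ be any cyclic extension of degree $p-1$. Its local degrees over $\Q_p$ divide $n(p-1)$, so they are prime to $p$. Lemma \ref{etale} and Corollary \ref{local} give assertion (1), where $d$ is the number of places $v\mid p$ of $L$ with $\eta|_{G_{L_v}}=1$. By Lemma \ref{brauer}, assertion (2) holds as soon as $\eta|_{G_L}\ne1$. It remains to choose $L$.

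\smallskip
\textbf{The case $d=1$.} Let $L=F_0(E[\pi])$. By \eqref{inertia}, it is cyclic of degree $p-1$ over $F_0$ and totally ramified at $w$. At its unique place above $\pi$, the points of $E[\pi]$ are rational. So are those of $E[\pib]\simeq\overline E[p]$, because $p$ divides $|\overline E(\F_w)|$. Hence $\eta$ is trivial there. Above $\pib$ the extension $L/F_0$ is unramified, so the absolute ramification indices are at most $n<p-1$ and $\eta$ is nontrivial. Thus $d=1$ and $\eta|_{G_L}\neq1$.

\smallskip
\textbf{The case $d=2$.} Fix a place $\overline w$ of $F_0$ above $\pib$. By local reciprocity, the $\F_p^\times$-valued characters of its decomposition group form a group $(\Z/(p-1))^2$. So the restriction of $\eta$ is a power of a character $\theta_0$ of order exactly $p-1$. By Chebotarev, there is also a finite place $t\nmid p(p-1)$ of $F_0$ at which $\eta$ is nontrivial.

The Grunwald--Wang theorem \cite[Chapter X]{AT} says that local characters with values in $\Z/m$, given at finitely many finite places prime to $m$, come from a global character with values in $\Z/m$. So there is $\theta\colon G_{F_0}\to\F_p^\times$ that equals $\eta$ at $w$, equals $\theta_0$ at $\overline w$, and is trivial at $t$ and at all other places above $p$. Let $L$ be the field cut out by $\theta$.

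Then $L/F_0$ has degree $p-1$ and is totally ramified at $w$. There is one place of $L$ above each of $w$ and $\overline w$, and $\eta$ is trivial at both. The other places above $p$ split completely, so their absolute ramification indices are at most $n$ and $\eta$ is nontrivial there. Thus $d=2$. Finally $t$ splits completely, so $\eta|_{G_L}\ne1$.
\end{proof}

\subsection{Lifting to global cycles}

\begin{proof}[Proof of Theorem \ref{lift}]
By the case $d=1$ with $F_0=K$, we have $\Ap(X_L)=F^2(X_k)/p$, where $k$ is the completion of $L$ at its place above $\pi$. Moreover $[k:\Q_p]=p-1$ and $E[p]\subset E(k)$.

Over $\Q_p$ we already have $E[\pib]\simeq\Z/p$, and hence $E[\pi]\simeq\mu_p$. In the decomposition $E(\Q_p)=\widehat E(p\Z_p)\oplus E[\pib]$, the endomorphism $\pib$ is bijective on the first summand and $\pi$ is bijective on the second. Together with \eqref{units} this gives
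\[\widehat E(p\Z_p)/p\simeq E(\Q_p)/\pi\simeq\Z_p^\times/p,\qquad\widehat P\mapsto u_P.\]
Represent $u_P$ by $1+ap$ with $a\in\Z_p$. Then $\widehat P\neq0$ if and only if $p\nmid a$. On the other hand,
\[N_{k/\Q_p}(1+ap)=(1+ap)^{p-1}\equiv1-ap\pmod{p^2}.\]
By Corollary \ref{local}(2), $\{A,P\}$ generates $\Ap(X_L)$ if and only if $\widehat P\ne0$. In that case the first map of \eqref{complex} is onto, so the complex is exact.
\end{proof}

\begin{rem}\label{two}
Let $E$ and $P$ be defined over $\Q$, with $\widehat P\neq0$. The idea in \cite[Theorem 4.7]{Gaz} of obtaining a second cycle by complex multiplication works after a small perturbation of $A$. (For other constructions of global classes over auxiliary fields, see \cite{Ram,Wil}.)

We have $k=\Q_p(A)$, and $x(A)$ has degree $(p-1)/2$ over $\Q_p$. Approximate its minimal polynomial by a rational one. By Krasner's lemma we obtain a point $A'\in A+pE(k)$ that generates a number field with $\Q(A')\otimes\Q_p=k$. The field $M=K(A')$ has degree $p-1$ over $K$ and need not be Galois. It has one place above each of $\pi$ and $\pib$, both with completion $k$, so $\Ap(X_M)\simeq(\Z/p)^2$. The two factors are $C_k(\pi,\pi)$ and $C_k(\pib,\pib)$ for the respective embeddings of $K$, and $\{A',P\}$ generates each of them. In these bases, $\{A',\alpha P\}$ maps to $(\alpha\bmod\pi,\ \alpha\bmod\pib)$ for $\alpha\in\OO_K$. These global cycles therefore exhaust $\Ap(X_M)$.
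\end{rem}

\end{document}
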